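# The CLβ-calculus: a combinatory counterpart of β-reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Curry's strong reduction does for combinatory logic what βη-reduction does for the λ-calculus. Finding a reduction that does the same for β alone is known as Curry's last problem. We introduce CLβ, a left-linear first-order rewrite system on the usual terms over S, K and I. It is generated from weak reduction and four simple schemes by one closure operation.

We prove that CLβ is confluent, generates exactly β-equality and simulates β-reduction, and that its normal forms are exactly the standard translations of the β-normal forms. It is the least substitution-closed reduction that reaches these normal forms. A variant with the same redexes satisfies the rule ξ for Curry's own β-abstraction.

Finally, we show that no system with these normal forms is finite, and that no reduction reaching them terminates on all simply typable terms.

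## 1 Introduction

Weak reduction in combinatory logic does not reduce under abstractions. The term SKK is weakly normal, for instance, although the λ-term it denotes reduces to the identity. Curry repaired this with *strong reduction* [CF58, §6F], but strong reduction validates η and therefore corresponds to λβη.

The last problem on which Curry worked was to find a counterpart of λβ. Several candidates have been proposed since. Hindley [Hin] judged none of them clean and simple enough, and called the search for a workable combinatory β-reduction "one of the main unsolved problems in combinatory logic". Seldin [Sel11, Sel17] gives its history and continues the search.

The problem is stated informally, so we fix a specification, modelled on what is known of strong reduction. Write Λ(X) for the λ-term denoted by a combinatory term X. We ask for a reduction ↠ and a translation H of λ-terms, with H(Λ(X)) ≡ X and Λ(H(M)) =β M, such that:

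- **(P1)** ↠ contains weak reduction and is closed under contexts and substitution.
- **(P2)** X and Y are convertible iff Λ(X) =β Λ(Y).
- **(P3)** ↠ is confluent.
- **(P4)** If M ↠β N, then H(M) ↠ H(N).
- **(P5)** ↠ satisfies the rule ξ for an abstraction operator that represents λ up to β-equality.
- **(P6)** The normal forms are exactly the terms H(M) with M in β-normal form.

This paper presents a system, CLβ, with all six properties. It is an ordinary term rewrite system whose definition does not mention λ-terms. Whether a system is clean remains a matter of judgement, but ours is canonical in a precise sense: every solution with the standard normal forms contains it (Theorem 6.7).

### 1.1 Our approach

Curry's β-abstraction turns Ux into U only if U is *functional*, that is, a combinator with too few arguments. This test causes two difficulties. A substitution can make a term functional, and a reduction step can make a functional term non-functional (Example 2.7).

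We therefore take the test out of the translation. Our H inspects the λ-term instead: it shortens Ux to U exactly when the body of the abstraction is itself an abstraction. This translation commutes with substitution and agrees with Curry's on β-normal forms. The test survives in one basic rewrite scheme, where it is stable under substitution.

All non-basic rules arise by *lifting*, which abstracts a variable from both sides of a rule. Lifting turns redexes of X into redexes of the abstraction of X, and an inverse operation, *opening*, turns them back. The first direction gives simulation and confluence. Together the two directions characterize the normal forms.

### 1.2 Related work

The theory of βη-strong reduction is developed in [CF58, CHS72]. Hindley [Hin67] axiomatized it by repeatedly abstracting variables from axiom schemes, and showed that finitely many schemes do not suffice. Lercher [Ler67] completed the characterization of its irreducible terms and proved Hindley's axioms decidable. Our lifts adapt Hindley's construction to β. David [Dav09] and Minari [Min09] gave confluence proofs for βη-strong reduction that avoid the λ-calculus.

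Functional terms, β-abstraction and combinatory β-equality go back to Curry; see [Hin77] and [HS08, Ch. 9]. The closest earlier work consists of the β-reductions proposed by Curry, by Mezghiche [Mez84] and by Seldin, which are compared in [Sel11, Sel17]. We know of no proposal for which (P1)–(P6) have all been established.

### 1.3 Outline

- Section 2 recalls combinatory logic and bracket abstraction.
- Section 3 defines CLβ and establishes the shape and soundness of its rules.
- Section 4 proves the rule ξ, defines H and shows that β-reduction is simulated.
- Section 5 derives confluence.
- Section 6 characterizes the normal forms and proves that CLβ is the least solution.
- Section 7 treats Curry's own abstraction and proves the two impossibility results.
- Section 8 lists some remaining questions.

## 2 Combinatory logic

The only theorem we need about the λ-calculus is the Church–Rosser theorem: if M =β N, then M and N have a common β-reduct [Bar84].

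**Definition 2.1.** *Terms* are given by

  X, Y ::= x | I | K | S | XY.

We write ≡ for syntactic identity and x ∈ X if x occurs in X. *Weak reduction* ↠w is generated by the rules

  (I) Iu → u,  (K) Kuv → u,  (S) Suvw → uw(vw).

**Definition 2.2.** A term is *functional* if it has one of the shapes I, K, KU, S, SU, SUV. It is *neutral* if it has the shape xX₁…Xₙ with n ≥ 0.

A term without weak redexes is either functional or neutral.

**Definition 2.3.** The λ-term Λ(X) is obtained from X by replacing I, K and S with λx.x, λxy.x and λxyz.xz(yz). We write X =β Y for Λ(X) =β Λ(Y).

**Fact 2.4.**

1. If X ↠w Y, then X =β Y.
2. If F is functional and x ∉ F, then Λ(F) =β λx.Λ(Fx).
3. If F and G are functional, x ∉ FG and Fx =β Gx, then F =β G.

*Proof.* The first property is immediate. The second holds because Λ(F) reduces to an abstraction, and it implies the third. ∎

**Definition 2.5.** An *η-term* (for x) is a term Ux with x ∉ U. The *abstraction* ⟨x⟩X is defined by the first applicable clause.

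  ⟨x⟩X := KX if x ∉ X
  ⟨x⟩x := I
  ⟨x⟩(Ux) := U if x ∉ U
  ⟨x⟩(UV) := S(⟨x⟩U)(⟨x⟩V)

We put U⁺ := S(KU)I, which represents the η-expansion of U. Furthermore, [x]X is (⟨x⟩X)⁺ if X is an η-term, and ⟨x⟩X otherwise.

**Fact 2.6.**

1. The variables of ⟨x⟩X and of [x]X are those of X other than x. Both (⟨x⟩X)W and ([x]X)W weakly reduce to X[x := W].
2. Both operators commute with substitutions that neither act on x nor introduce it.
3. The term [x]X is functional. So is ⟨x⟩X, if X is functional or is not an η-term.
4. If x ∈ UV, then [x](UV) ≡ S(⟨x⟩U)(⟨x⟩V).

*Proof.* The first two properties follow by induction on X, and the others by inspection. For the third, note that U is functional whenever Ux is. ∎

The operator ⟨x⟩ is sound only up to η. Write U° for U if U is functional, and for U⁺ otherwise. *Curry's β-abstraction* of X is then (⟨x⟩X)°. We let H° be the translation of λ-terms that uses it at every λ. The *standard normal forms* are the terms H°(M) with M in β-normal form.

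**Example 2.7.** Curry's β-abstraction of yx is y⁺, and that of Kx is K. So it does not commute with substituting K for y.

Moreover, SK has to reduce to its standard normal form KI. Hence the functional term SKy reduces to the non-functional term KIy. Applying ξ to SKyx ↠ KIyx would then force the expansion SKy ↠ (KIy)⁺.

## 3 The CLβ-calculus

**Definition 3.1.** The *basic rules* are the weak rules (I), (K), (S) together with the following.

  (SK) S(Ku)(Kv) → K(uv)
  (F) f⁺ → f, for f among I, K, Ku, S, Su, Suv
  (S₁) Su⁺ → Su
  (S₂) Suv⁺ → Suv

Here u and v are variables, and ⁺ binds more tightly than application.

To use a rule under an abstraction over x, we need to know how each of its variables depends on x. There are three possibilities.

**Definition 3.2.** A weak redex is *trivial* (for x) if it is an η-term, that is, if it is Ix, KUx or SUVx with x ∉ U, V.

Let l → r be a rule and x a new variable. Let θ be a substitution that sends each variable u of l to one of u, ux and x. If x ∈ lθ and lθ is not a trivial redex, then

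  ⟨x⟩(lθ) → ⟨x⟩(rθ)

is a *lift* of l → r, with one proviso: a right-hand side that is a variable u is replaced by u⁺. The lift is *short* if lθ is an η-term, and *long* otherwise.

**Definition 3.3.** The rules of CLβ form the least set that contains the basic rules and is closed under lifts. We write → for the rewrite relation and ↠ for its reflexive and transitive closure. A *redex* is an instance of a left-hand side. As in the λ-calculus, a term is *normal* if it contains no redex.

Property (P1) holds by definition.

**Example 3.4.** Sending every variable u to ux in the three weak rules gives

  S(KI)u → u⁺,
  S(S(KK)u)v → u⁺,
  S(S(S(KS)u)v)w → S(Suw)(Svw).

Sending u to x and v to vx in (K) gives SKv → I, so that SKK → I. This rule in turn has the short lift SK → KI.

The left-hand sides have a restricted shape. Define *patterns* by

  p, q ::= u | I | K | Kp | S | Sp | Spq.

**Lemma 3.5.** Let l → r be a rule other than (I), (K) and (S).

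1. The term l is a linear pattern Sp or Spq whose arguments are not all variables.
2. If the rule is a short lift, then l ≡ Sp, and it is lifted from a rule with left-hand side Spu.
3. The term r is functional, and its variables occur in l.

*Proof.* First observe that if t is a pattern, then ⟨x⟩(tθ) is a pattern, and it is not a variable unless t is. Indeed, if x ∉ tθ we obtain Kt. Otherwise a variable t yields t or I. An application t₁t₂, in which t₁ is a non-variable pattern, yields t₁ or S(⟨x⟩(t₁θ))(⟨x⟩(t₂θ)), and induction applies.

Now we use induction on the generation of the rule. The basic rules are checked directly. Consider a lift of t₁t₂ → r₀. Here t₁ is a non-variable pattern and t₂ is a pattern, also if the rule is weak. Linearity and the condition on variables are clearly preserved.

- Let the lift be long. Its left-hand side is S(⟨x⟩(t₁θ))(⟨x⟩(t₂θ)), and the observation applies.
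- Let the lift be short. Now t₂ is a variable and t₁θ ≡ t₁. Trivial redexes are excluded, so the original rule is not weak. By the induction hypothesis t₁ ≡ Sp with p not a variable, and t₁ is the new left-hand side.

If r₀ is a variable u, the new right-hand side is Ku, u⁺ or I. Otherwise r₀ is uw(vw) or is functional, and Fact 2.6(3) applies. ∎

In particular, every non-variable subterm of a left-hand side is headed by a constant. A neutral term with normal arguments is therefore normal.

**Corollary 3.6.** Each term has finitely many one-step reducts, and they can be computed.

*Proof.* Each rule has finitely many lifts. A lift retains all constants of the left-hand side, and a long lift adds at least one. By Lemma 3.5, a short lift has no short lift. So after n lifts a left-hand side contains at least n/2 constants, which bounds the rules that can apply to a given term. ∎

**Lemma 3.7.** If X → Y, then X =β Y.

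*Proof.* It suffices to prove l =β r for each rule, which we do by induction on its generation. The weak rules are covered by Fact 2.4(1). For the others both sides are functional, so by Fact 2.4(3) we may compare lx and rx.

1. For (SK), (F) and (S₂), these terms have a common weak reduct.
2. For (S₁), they are again functional. They have a common weak reduct once applied to a second variable.
3. For a lift of l₀ → r₀, they weakly reduce to l₀θ and r₀θ, which are equal by the induction hypothesis. ∎

The next lemma shows that the three choices in Definition 3.2 cover all instances of a rule.

**Lemma 3.8.** Let l → r be a rule, and let lσ be a redex that contains x and is not trivial. Then ⟨x⟩(lσ) is a redex. It contracts to

1. (⟨x⟩(rσ))⁺, if r is a variable and rσ contains x but differs from x;
2. ⟨x⟩(rσ), otherwise.

*Proof.* We may assume that x is not a variable of the rule. Define θ and τ on each variable u of l as follows.

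| Case | uθ | uτ |
|---|---|---|
| x ∉ uσ | u | uσ |
| uσ ≡ x | x | irrelevant |
| otherwise | ux | ⟨x⟩(uσ) |

Let t be a term over the variables of l. Then x ∈ tσ iff x ∈ tθ, and tσ ≡ x iff tθ ≡ x. So if t is not a variable, the same clause of Definition 2.5 applies to tσ and tθ. By induction on t we obtain

  ⟨x⟩(tσ) ≡ (⟨x⟩(tθ))τ.

For the same reason, lθ contains x and is not trivial. Hence θ determines a lift, and its τ-instance is the required step. The proviso in Definition 3.2 applies exactly in the first case of the statement. ∎

## 4 Translation of λβ into CLβ

We first study reduction under ⟨x⟩. It is preserved up to one η-expansion of the result.

**Notation 4.1.** We write U ⊵ V if U ↠ V or U ↠ V⁺.

**Fact 4.2.**

1. If U ⊵ V and V is functional, then U ↠ V.
2. The relation ⊵ is reflexive and transitive.
3. If U ⊵ U′ and V ⊵ V′, then SUV ↠ SU′V′.

*Proof.* The first property follows from (F). So does the second, since (W⁺)⁺ → W⁺. The third follows from (S₁) and (S₂). ∎

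**Lemma 4.3.** Let X → Y.

1. We have ⟨x⟩X ⊵ ⟨x⟩Y.
2. If the step is weak or is not at the root, then [x]X ↠ [x]Y.

*Proof.* We prove both properties by induction on X.

(a) Let x ∉ X. Then x ∉ Y, and both properties follow from KX → KY. In the remaining cases x ∈ X.

(b) Let the step contract a trivial redex X ≡ Ux at the root. Inspecting the three weak rules shows that Y is not an η-term and that ⟨x⟩Y ≡ U ≡ ⟨x⟩X. Since U is functional, we also have [x]X ≡ U⁺ → U ≡ [x]Y.

(c) Let the step contract any other redex at the root. Property (1) follows from Lemma 3.8. For (2) the redex is weak and not trivial, so [x]X ≡ ⟨x⟩X.

- If Y is not an η-term, then [x]Y ≡ ⟨x⟩Y is functional, and (1) suffices by Fact 4.2(1).
- If Y is an η-term, the rule is (I) or (K). Lemma 3.8 then gives ⟨x⟩X → (⟨x⟩Y)⁺ ≡ [x]Y.

(d) Let X ≡ UV and Y ≡ U′V′, with the step inside U or V. By Fact 2.6(4), the induction hypothesis and Fact 4.2(3),

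  [x]X ≡ S(⟨x⟩U)(⟨x⟩V) ↠ S(⟨x⟩U′)(⟨x⟩V′).

The last term is [x]Y if x ∈ Y, and otherwise it reduces to [x]Y by (SK). This proves (2), and it proves (1) unless X is an η-term. In that case the step is inside U, so ⟨x⟩X ≡ U → U′ ≡ ⟨x⟩Y. ∎

**Theorem 4.4.** If X ↠ Y, then (⟨x⟩X)⁺ ↠ (⟨x⟩Y)⁺. If moreover ⟨x⟩Y is functional, then ⟨x⟩X ↠ ⟨x⟩Y.

*Proof.* Lemma 4.3 and transitivity give ⟨x⟩X ⊵ ⟨x⟩Y. Both statements follow by (F). ∎

By Facts 2.4 and 2.6 we have Λ((⟨x⟩X)⁺) =β λx.Λ(X), so this is property (P5).

**Definition 4.5.** The *translation* H is defined as follows.

  H(x) := x
  H(MN) := H(M)H(N)
  H(λx.M) := ⟨x⟩H(M) if M is an abstraction
  H(λx.M) := [x]H(M) otherwise

**Lemma 4.6.**

1. The variables of H(M) are the free variables of M, and H(λx.M) is functional.
2. H(M[x := N]) ≡ H(M)[x := H(N)].
3. H(Λ(X)) ≡ X and Λ(H(M)) =β M.
4. If M is in β-normal form, then H(M) ≡ H°(M).

*Proof.*

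1. By induction on M, using Fact 2.6.
2. By induction on M, using Fact 2.6(2). The substitution can change the clause that applies to λy.P only if P ≡ x. In that case both sides are K H(N).
3. We have H(λx.x) ≡ I, H(λxy.x) ≡ ⟨x⟩(Kx) ≡ K and H(λxyz.xz(yz)) ≡ ⟨x⟩⟨y⟩(Sxy) ≡ S. This gives the first equation. The second follows by induction on M. For an abstraction we use Fact 2.4(2) and H(λx.P)x ↠w H(P).
4. By induction on M. Consider λx.P. If H(P) is not an η-term, all our operators agree on it. So let H(P) ≡ Ux with x ∉ U. If P is an abstraction, then U is functional and both translations give U. Otherwise P is headed by a variable, so U is neutral and both give U⁺. ∎

**Theorem 4.7.** If M ↠β N, then H(M) ↠ H(N).

*Proof.* We treat a single step by induction on M. We also prove that, if M is an application, all root steps of the resulting reduction are weak.

1. Let (λx.P)Q →β P[x := Q]. By Fact 2.6(1) and Lemma 4.6(2),

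  H(λx.P)H(Q) ↠w H(P)[x := H(Q)] ≡ H(P[x := Q]).

2. Let the step be inside one side of an application. The induction hypothesis gives a reduction without root steps.

3. Let λx.P →β λx.P′, where P is an application. The induction hypothesis and Lemma 4.3(2) give [x]H(P) ↠ [x]H(P′). If P′ is not an abstraction, we are done. Otherwise ⟨x⟩H(P′) is functional, so [x]H(P′) reduces to it by at most one (F)-step.

4. Let λx.P →β λx.P′, where P is an abstraction. Then P′ is one too, so ⟨x⟩H(P′) is functional. The result follows from the induction hypothesis and Theorem 4.4. ∎

This establishes (P4).

## 5 Confluence of CLβ

The rules of CLβ have infinitely many overlaps. We need not analyse them, because H is a left inverse of Λ and preserves reduction.

**Theorem 5.1.** The following are equivalent.

1. X and Y are convertible in CLβ.
2. X =β Y.
3. X and Y have a common reduct in CLβ.

*Proof.* Lemma 3.7 shows that (1) implies (2), and (3) trivially implies (1). Assume (2). By the Church–Rosser theorem, Λ(X) and Λ(Y) have a common β-reduct M. Lemma 4.6(3) and Theorem 4.7 give X ≡ H(Λ(X)) ↠ H(M), and likewise Y ↠ H(M). ∎

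**Corollary 5.2.** CLβ is confluent and generates β-equality. That is, (P2) and (P3) hold.

The same argument shows that normal forms are reached.

**Corollary 5.3.** If Λ(X) has the β-normal form M, then X ↠ H(M).

## 6 Normal forms of CLβ

For (P6) we must show that no lift applies to a standard normal form, and that every other term contains a redex. Both proofs use an inverse of abstraction.

**Definition 6.1.** The *opening* X·x is defined as follows.

  I·x := x
  (KU)·x := U
  (SUV)·x := (U·x)(V·x)
  X·x := Xx in all other cases

**Fact 6.2.** We have Xx ↠w X·x. If X contains no weak redex, then (⟨x⟩X)·x ≡ X.

*Proof.* Both properties follow by induction on X. For an η-term Ux without weak redexes, the last clause applies to U. ∎

### 6.1 Abstraction preserves normal forms

**Lemma 6.3.** If X is a redex of a long lift, then X·x is a redex.

*Proof.* Let X ≡ (⟨y⟩(lθ))σ, where θ determines a long lift over y of a rule with left-hand side l. Define uτ to be uσ, (uσ)·x or x, according as uθ is u, uy or y. We prove

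  ((⟨y⟩(tθ))σ)·x ≡ tτ

for each subterm t of l, by induction on t.

1. Let y ∉ tθ. The left side is (K(tσ))·x ≡ tσ ≡ tτ.
2. Let t be a variable with y ∈ tθ. The equation holds by the definition of τ.
3. Let t ≡ t₁t₂, with tθ an η-term. Since the lift is long, t is a proper subterm of l and hence a pattern. So t₁ is K, S or Sp. Therefore the left side is (t₁σ)·x ≡ (t₁σ)x ≡ tτ.
4. Otherwise t ≡ t₁t₂ and the last clause of Definition 2.5 applies. The equation follows from the induction hypothesis.

Taking t ≡ l gives X·x ≡ lτ. ∎

**Lemma 6.4.** If X is normal, then so is ⟨x⟩X. If X is moreover neutral, then [x]X is normal too.

*Proof.* By induction on X. The terms I and KX are normal by Lemma 3.5. If X is an η-term, then ⟨x⟩X is a subterm of X.

In all remaining cases X ≡ UV contains x and is not of the shape Fx with F functional and x ∉ F. We have to show that SAB is normal, where A ≡ ⟨x⟩U and B ≡ ⟨x⟩V.

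The terms A and B are normal by the induction hypothesis, so a redex can only be SA or SAB. If SA is a redex of a short lift, then by Lemma 3.5(2) SAB is a redex of the rule from which it was lifted. That rule is not a short lift. So it suffices to exclude long lifts and basic rules. We use that A·x ≡ U and B·x ≡ V, by Fact 6.2.

- **Long lift.** Then (SAB)·x ≡ X is a redex by Lemma 6.3, whereas X is normal.
- **(SK).** Then A ≡ KU and B ≡ KV. Since x occurs in neither A nor B, this contradicts x ∈ X.
- **(F).** Then A ≡ KF with F functional, and B ≡ I. So X ≡ Fx with x ∉ F, which was excluded.
- **(S₁).** Then A ≡ W⁺ for some W, so U ≡ Wx with x ∉ W. But now A ≡ ⟨x⟩U ≡ W, a contradiction.
- **(S₂).** The same argument applies to B. ∎

### 6.2 Opening preserves normal forms

**Lemma 6.5.** Let X be normal and x ∉ X. Then X·x is normal. Moreover, ⟨x⟩(X·x) ≡ X unless X has the shape W⁺.

*Proof.* By induction on X.

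1. Let X be I or KU. Both properties are immediate.

2. Let X·x ≡ Xx by the last clause of Definition 6.1. Then ⟨x⟩(Xx) ≡ X, and Xx is not a weak redex. If it were any other redex, then X would be a redex by Lemma 3.8. Hence Xx is normal.

3. Let X ≡ SAB, and put U := A·x and V := B·x. Because of (S₁) and (S₂), neither A nor B has the shape W⁺. By the induction hypothesis, U and V are normal, A ≡ ⟨x⟩U and B ≡ ⟨x⟩V. We have x ∈ UV, since otherwise X would be an (SK)-redex.
   - If UV is an η-term, then X ≡ U⁺. Because of (F), the normal term U is not functional. So it is neutral, and Ux is normal.
   - Otherwise ⟨x⟩(UV) ≡ X. If UV were a redex, then X would be one by Lemma 3.8. Hence UV is normal. ∎

**Theorem 6.6.** The translation H is a bijection from the β-normal forms onto the normal forms of CLβ. In particular, (P6) holds.

*Proof.* We show by induction that H(M) is normal for each β-normal form M. If M is headed by a variable, then H(M) is neutral with normal arguments. If M ≡ λx.P, we apply Lemma 6.4, noting that H(P) is neutral when P is not an abstraction.

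If H(M) ≡ H(N), then M =β N by Lemma 4.6(3). So H is injective on β-normal forms.

Now let X be normal. We show that Λ(X) has a β-normal form, by induction on the number of constants in X and then on its length.

- If X is neutral, we apply the induction hypothesis to its arguments.
- If X is functional, then Λ(X) =β λx.Λ(X·x) for a new x, and X·x is normal by Lemma 6.5. When X is I, KU or SUV, the term X·x has fewer constants. When X is K, S or SU, it is functional with the same constants and one more argument. So after at most two such openings we are in the previous case.

Let M be the β-normal form of Λ(X). Corollary 5.3 gives X ↠ H(M), and since X is normal, X ≡ H(M). ∎

By Lemma 4.6(4), these are exactly the standard normal forms. Reaching them already forces every rule of the system.

**Theorem 6.7.** The relation ↠ is the least preorder ▷ that is closed under contexts and substitution and satisfies X ▷ H°(M) whenever Λ(X) has the β-normal form M.

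*Proof.* The relation ↠ has these properties by Corollary 5.3 and Lemma 4.6(4).

For the converse, we first show that the right-hand side of every rule is normal. For the basic rules this follows from Lemma 3.5. Let r be normal, and let θ be as in Definition 3.2. The values of θ are neutral and normal. Left-hand sides are linear, and their non-variable subterms are headed by constants. So any redex in rθ would be an instance of a redex in r, and rθ is normal. By Lemma 6.4, so are ⟨x⟩(rθ) and u⁺ ≡ [x](ux).

Now let l → r be a rule. By Theorem 6.6 and Lemma 4.6, r ≡ H°(M), where M is the β-normal form of Λ(r). By Lemma 3.7, M is also the β-normal form of Λ(l). Hence l ▷ r, and the closure properties of ▷ give the result. ∎

## 7 Variations and limits

### 7.1 Curry's abstraction

Our H differs from H° on terms with redexes, and Theorem 4.4 uses an operator other than Curry's. One may prefer a single abstraction algorithm throughout (P4)–(P6). It suffices to admit the expansions of Example 2.7.

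**Definition 7.1.** The rules of CLβ° form the least set that contains the basic rules, is closed under lifts, and contains

  Spv → (rv)°  (v a new variable)

whenever it contains a short lift Sp → r.

**Theorem 7.2.** CLβ° satisfies (P1)–(P6) for the translation H° and Curry's β-abstraction.

*Proof.* By Lemma 3.5(2), Spv is already a left-hand side. The left-hand side of a lift depends only on θ and on the left-hand side being lifted. So both systems have the same redexes, and hence the same normal forms.

The new right-hand sides are functional, and Spv =β (rv)° follows from Sp =β r by Fact 2.4(3). Therefore the proofs of Lemmas 3.5, 3.7, 3.8 and 4.3 apply to CLβ°. The system contains CLβ and is contained in =β, so Theorem 5.1 holds for it too. This gives (P1), (P2), (P3) and (P6).

Next we show that U → V implies U° ↠ V° in CLβ°.

1. Let U be non-functional. Then U° ≡ U⁺ → V⁺ ↠ V°.
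2. Let U and V be functional. Then U° ≡ U → V ≡ V°.
3. Let U be functional and V not. Root steps, steps inside arguments and (S₁)-steps keep a term functional. So U ≡ SAB, and the step contracts SA by a short lift. The corresponding new rule gives U → V°.

Since (V⁺)° ≡ V⁺ ↠ V°, it follows that U ⊵ V implies U° ↠ V°. By Lemma 4.3(1), X ↠ Y therefore implies (⟨x⟩X)° ↠ (⟨x⟩Y)°. This is (P5).

Finally, U°σ ↠ (Uσ)° by at most one (F)-step. With Fact 2.6(2) and (P5), induction on P gives

  H°(P)[x := H°(Q)] ↠ H°(P[x := Q]).

As H°(λx.P)H°(Q) weakly reduces to the left side, root β-steps are simulated. All other β-steps follow by (P1) and (P5), which proves (P4). The equations H°(Λ(X)) ≡ X and Λ(H°(M)) =β M are proved as in Lemma 4.6(3). ∎

The price is finite branching. From SK → KI we obtain SKv → (KIv)⁺, whose short lift is a new rule for SK, and so on.

### 7.2 Finiteness and strong normalization

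Two further properties would be welcome, but the standard normal forms rule both out. The first result does not assume left-linearity.

**Theorem 7.3.** No finite term rewrite system on combinatory terms has exactly the standard normal forms as its normal forms.

*Proof.* Put B⁰(U) := U and Bⁿ⁺¹(U) := S(K Bⁿ(U)). Let F := S(S(KS)z) and W := ux₁…xₙ. Definition 2.5 gives

  Tₙ := Bⁿ(S)(Bⁿ(F)u) ≡ ⟨x₁⟩…⟨xₙ⟩(S(FW)).

The term S(FW) is a redex of the short lift of the third rule in Example 3.4. So Tₙ is a redex of CLβ by Lemma 3.8, and is not a standard normal form. The following two terms, however, are standard normal forms.

  Tₙ′ := Bⁿ(S)(Bⁿ(z)u) ≡ H(λx₁…xₙbc. zWc(bc))
  Bⁿ(F)u ≡ H(λx₁…xₙcd. zcd(Wcd))

Suppose that a finite system has exactly the standard normal forms. Choose n greater than the height of each of its left-hand sides. Every proper subterm of Tₙ occurs in one of the two terms above, so some left-hand side l matches Tₙ at the root.

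The displayed occurrence of F has depth 2n + 2, so it lies within the instance of a variable of l. That variable occurs only once in l, because z occurs only once in Tₙ. Replacing F by z in its instance shows that l also matches Tₙ′, a contradiction. ∎

**Theorem 7.4.** Every preorder with the properties listed in Theorem 6.7 has a cycle of distinct terms through a simply typable term.

*Proof.* By Theorem 6.7 it suffices to find such a cycle in CLβ. Lifting S(KI)u → u⁺ with u sent to ux gives

  S(K(S(KI)))u → S(S(KS)(S(KK)u))(KI).

Using this rule once and (SK) twice, we obtain

  S(K(S(KI)))(KI)
   → S(S(KS)(S(KK)(KI)))(KI)
   → S(S(KS)(K(KI)))(KI)
   → S(K(S(KI)))(KI).

The first term has the type γ → α → α. ∎

## 8 Conclusions and further work

We have given a first-order rewrite system on S, K and I that satisfies (P1)–(P6), and so answers Curry's problem in that precise form. It is finitely branching and is the least solution with the standard normal forms. A variant works with Curry's β-abstraction throughout. Its infinitely many rules and its typed cycles are shared by every solution with these normal forms.

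Our confluence proof passes through the λ-calculus. It would be interesting to adapt the direct proofs of [Dav09, Min09] to CLβ. Furthermore, the cycle of Theorem 7.4 depends on representing λx.ux by S(Ku)I. We leave open whether another representative, such as S(KI)u, leads to a reduction without infinite sequences of distinct consecutive terms on typable terms.
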